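# A Short Analysis of Streaming, Memory Limited Matrix Completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yun, Lelarge and Proutiere proposed SMC, an algorithm that completes an approximately rank-$k$ matrix of size $m\times n$ in one pass over a sparse, noisy sample of its columns. Their main theorem says that SMC has vanishing mean square error, uses $O(km+kn)$ memory, and performs $O(k)$ operations per observed entry. We give a short proof that does not estimate any singular subspace. Instead, we show that the matrix is small on the vectors orthogonal to the computed row space. The only external result about random matrices is the matrix Bernstein inequality. The proof covers the whole stated range of parameters, including ranks that the original argument does not reach. We also correct two details of the printed pseudo-code.

**Keywords:** matrix completion, streaming algorithms, limited memory, matrix concentration

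## 1. Introduction

In streaming matrix completion, the columns of a large matrix arrive one at a time, and only a few noisy entries of each are visible. The task is to estimate the whole matrix with about as much memory as a low-rank answer occupies. The SMC algorithm of Yun, Lelarge and Proutiere (2015a), cited below as YLP, was designed for this task. Its analysis follows the top $k$ singular subspaces through every stage of the computation. A mean square error bound needs much less than this, and the proof becomes shorter once that goal is dropped.

We write $A^\dagger$ for the transpose of $A$, and $s_1(A)\ge s_2(A)\ge\cdots$ for its singular values. The operator and Frobenius norms are $\|A\|_2$ and $\|A\|_F$, and $\preceq$ is the positive semidefinite order. Logarithms are natural. Limits are taken as $m,n\to\infty$, and "w.h.p." means with probability tending to one.

**Contributions.** The model is that of YLP. The unknown matrix is $M\in[0,1]^{m\times n}$. The noise $X$ has independent centered entries, and $Y=M+X$ lies in $[0,1]^{m\times n}$. Each entry of $Y$ is observed independently with probability $\delta$, and $A$ is $Y$ with the unobserved entries set to zero. The columns of $A$ arrive in uniformly random order.

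*Assumption 1.*

- (i) $\|M\|_F^2=\Theta(mn)$.
- (ii) $k$ is the smallest index with $s_k(M)/s_{k+1}(M)=\omega(1)$ and $\sum_{j>k}s_j^2(M)=o(mn)$.
- (iii) $\delta=\omega\big(k\max\{1/n,\ \log^2 m/m\}\big)$ and $\delta=o(1/\log^2m)$.

SMC is restated in Section 4, where the two corrections are explained. It starts by storing a batch of $\ell\le n$ columns.

**Theorem 1.** *Let Assumption 1 hold, and let $\ell=\Omega(k/(\delta\log m))$ and $\ell=O(m)$. Then w.h.p. the output of SMC satisfies $\|\hat M-M\|_F^2=o(mn)$. For $\ell=\lceil k/(\delta\log m)\rceil$, SMC makes one pass and w.h.p. uses $O(km+kn)$ memory and $O(\delta kmn)$ operations.*

***Proof overview.*** A matrix of rank at most $k$ and squared operator norm $o(mn/k)$ has squared Frobenius norm $o(mn)$. So we fix a level $\lambda=o(mn/k)$ and ignore everything below it.

- One concentration lemma compares Gram matrices up to a constant factor and an additive term at this level. It handles the noise, the choice of the batch, and the sampling of entries within the batch.
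- SMC computes a matrix $\hat V$ whose columns should span the rows of $M$. For a unit vector $x\perp\hat V$, the comparisons give $\|Yx\|^2=O(\lambda)$, up to an error controlled by a second moment.
- Summing over $k$ orthonormal vectors $x$ bounds the part of $M$ that $\hat V$ misses.

**Additional notation.** The $j$-th column and $i$-th row of $A$ are $A_j$ and $A^i$. The best rank-$k$ approximation of $M$ is $M_{[k]}$. Put $p=\delta/4$.

Since $ks_k^2(M)\le mn$, part (ii) gives $s_{k+1}^2(M)=o(mn/k)$. By (iii) and the lower bound on $\ell$, each of $\ell/k$, $pm/k$ and $p^2m\ell/k^2$ is $\omega(\log m)$. We can therefore choose $\varepsilon\to0$ so slowly that

$$
s_{k+1}^2(M)\le\frac{\varepsilon mn}{k},\qquad 
\min\Big\{\frac{\ell}{k},\ \frac{pm}{k},\ \frac{p^2m\ell}{k^2}\Big\}=\omega\Big(\frac{\log m}{\varepsilon^{2}}\Big).\tag{1}
$$

The levels for the whole matrix and for the batch are

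$$
\lambda=\frac{\varepsilon mn}{k},\qquad \mu=\frac{\ell}{n}\lambda=\frac{\varepsilon m\ell}{k}.
$$

By (1), $\lambda\ge n$ and $\lambda\ge\mu=\omega(m\log m)$. All failure probabilities below are uniform in the objects on which we condition.

## 2. Related Work

We first discuss earlier analyses of this algorithm and its relatives, and then the sources of our tools.

**Streaming algorithms.** The algorithm and the statement of Theorem 1 are due to YLP. Their proof has nine lemmas. It uses the matrix Bernstein and matrix Chernoff inequalities, subspace perturbation bounds, and a power method lemma from Yun, Lelarge and Proutiere (2014). We keep two of their ideas: applying Bernstein's inequality row by row to the Gram matrix of the batch, and bounding the later errors by second moments.

For $\ell=k/(\delta\log m)$, their intermediate results require $\delta\ell=o(1)$, that is $k=o(\log m)$. They also use $s_k^2(M)=\Omega(mn/k)$, which can fail under Assumption 1 when the rank grows and the singular values decay geometrically. We need neither condition.

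Yun, Lelarge and Proutiere (2015b) analyze a related algorithm for low-rank approximation under the condition $k\,s_{k+1}(M)=o(\sqrt{mn})$. Assumption 1 provides this only with $\sqrt k$ in place of $k$.

**Matrix completion algorithms.** Passing from operator to Frobenius norm by a rank bound is standard; see Achlioptas and McSherry (2007) and Keshavan, Montanari and Oh (2010). Recovery of one side of a matrix from very sparse samples is studied by Cai et al. (2021), Cao, Liang and Valiant (2023), and Zhang et al. (2026). We do not use their results.

**Randomized linear algebra.** Normalizing by a regularized Gram matrix before applying a concentration inequality comes from work on ridge leverage scores (El Alaoui and Mahoney, 2015). Lemma 7 is a variant of the additive-multiplicative bound of Cohen, Musco and Musco (2017). Lemma 8 is the known gap-free analysis of subspace iteration (Rokhlin, Szlam and Tygert, 2009; Halko, Martinsson and Tropp, 2011; Woodruff, 2014). Both are proved below. Our contribution is the relative bound (6) for the trimmed Gram matrix, and the inequality (7), which replaces the tracking of subspaces.

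## 3. Extracting a Subspace from a Batch

The first stage of SMC is the following routine. Its input keeps each entry of a matrix $N\in[0,1]^{m\times\ell}$ independently with probability $p$.

> **Algorithm 1: SPCA** (with parameters $k$ and $L$)
>
> 1. Erase the rows of the input with more than $L$ non-zero entries. Call the result $\tilde A$.
> 2. Let $\Phi=\tilde A^\dagger\tilde A-\mathrm{diag}(\tilde A^\dagger\tilde A)$.
> 3. Let $Q^{(0)}$ consist of $k$ uniformly random orthonormal vectors in $\mathbb R^\ell$.
> 4. For $\tau=1,\dots,t=\lceil10\log\ell\rceil$, compute a QR decomposition $\Phi Q^{(\tau-1)}=Q^{(\tau)}R^{(\tau)}$.
> 5. Output $Q=Q^{(t)}$.

We do not ask that $Q$ be close to the singular vectors of $N$. It is enough that $N$ be small on the orthogonal complement of $Q$.

**Theorem 2.** *Assume (1) and $\ell=O(m)$, and let $L$ be an integer with $1+2p\ell\le L=O(1+p\ell)$. If $s_{k+1}^2(N)\le25\mu$, then w.h.p.*

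$$\|N(I-QQ^\dagger)\|_2^2=O(\mu).$$

No lower bound on $s_k(N)$ is involved. The proof is in Appendix A.2.

## 4. Completing the Matrix in One Pass

We number the columns in order of arrival. SMC splits the observations into copies. To *split* an observed entry with parameter $d$, it draws a set $\sigma\subseteq\{1,2,3,4\}$ and places the entry in the copies indexed by $\sigma$. A non-empty set has probability

$$q_d(\sigma)=d^{-1}(d/4)^{|\sigma|}(1-d/4)^{4-|\sigma|},$$

and the empty set receives the remaining mass.

> **Algorithm 2: SMC** (with parameters $k$ and $\ell$)
>
> 1. Store the first $\ell$ columns. Let $\hat\delta$ be the fraction of their entries that are observed.
> 2. Split them with parameter $\hat\delta$ into $A^{(B_1)},\dots,A^{(B_4)}$.
> 3. Let $Q$ be the output of SPCA on $A^{(B_1)}$, with $L=\max\{10,10\hat\delta\ell\}$.
> 4. In $A^{(B_2)}$, erase the rows with more than $L'=\max\{2,\hat\delta\ell\}$ observed entries, then the columns with more than $10m\hat\delta$ non-zero entries. Multiply the result by $Q$ to get $W$.
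> 5. Set the first $\ell$ rows of $\hat V$ to $\hat V^{1:\ell}=(A^{(B_3)})^\dagger W$. Set $\hat I=A^{(B_4)}\hat V^{1:\ell}$, and discard the batch.
> 6. For $j>\ell$, split $A_j$ with parameter $\hat\delta$ and keep two copies $A_j^{(1)},A_j^{(2)}$. Set $\hat V^j=(A^{(1)}_j)^\dagger W$, add $A_j^{(2)}\hat V^j$ to $\hat I$, and discard the column.
> 7. By Gram–Schmidt, find $\hat R$ such that $\hat V\hat R$ is an orthonormal basis of the column span of $\hat V$. Set $\hat U=(4/\hat\delta)\hat I\hat R\hat R^\dagger$.
> 8. Return $\hat U$ and $\hat V$. The estimate $\hat M$ is $\hat U\hat V^\dagger$ with its entries clipped to $[0,1]$.

**Two corrections.** This differs from the printed pseudo-code in two places.

First, YLP count non-zero entries in line 1, rather than observed ones. That count does not estimate $\delta$ when observed values can be zero. For fair binary ratings it estimates $\delta/2$.

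Second, YLP take $L'=2$ in line 4. Suppose that $k\ge\log^3m$, which Assumption 1 allows (repeat the rows and columns of a $0/1$ Hadamard matrix). A row of $A^{(B_2)}$ then has $\Omega(\log^2m)$ observed entries on average. So w.h.p. every row is erased and the output is zero. The printed threshold thus makes the theorem false for such $k$.

When the observed values are non-zero and $\hat\delta\ell\le2$, Algorithm 2 is exactly the printed algorithm. This includes the regime $\delta\ell=o(1)$.

**The ideal run.** Like YLP, we analyze SMC with $\delta$ in place of $\hat\delta$. More precisely, in the *ideal run*, lines 2, 6 and 7 use $\delta$, no column is erased in line 4, and the thresholds are any fixed integers with

$$1+2p\ell\le L=O(1+p\ell),\qquad L'\ge2p\ell.\tag{2}$$

Appendix A.6 transfers the result to the actual run.

Let $N$ be the first $\ell$ columns of $Y$, and put

$$A^{(1)}=[A^{(B_3)},A^{(1)}_{\ell+1},\dots,A_n^{(1)}],\qquad A^{(2)}=[A^{(B_4)},A^{(2)}_{\ell+1},\dots,A_n^{(2)}].$$

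In the ideal run, an entry lands in exactly the copies $\sigma$ with probability $p^{|\sigma|}(1-p)^{4-|\sigma|}$. So, given $Y$ and the arrival order, the matrices $A^{(B_1)},A^{(B_2)},A^{(1)},A^{(2)}$ are independent samples of $N,N,Y,Y$ at rate $p$. If $P$ is the orthogonal projection onto the column span of $\hat V$, then

$$\hat V=(A^{(1)})^\dagger W,\qquad \hat U\hat V^\dagger=p^{-1}A^{(2)}P.\tag{3}$$

The next three steps concern the ideal run, under the hypotheses of Theorem 1. Their proofs are in the Appendix.

### 4.1 Step 1: The batch represents the matrix

**Lemma 3.** *W.h.p. over the noise and the arrival order,*

$$
\text{(a) }\ \|Y-M_{[k]}\|_2^2\le9\lambda,\qquad
\text{(b) }\ s_{k+1}^2(N)\le25\mu,\qquad
\text{(c) }\ \frac{\ell}{3n}YY^\dagger\preceq NN^\dagger+\mu I.
$$

Part (b) is the hypothesis of Theorem 2. Part (c) says that the batch sees every direction in which $Y$ is large.

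### 4.2 Step 2: The span of $\hat V$ misses little

Up to scaling and noise, $\hat V$ equals $Y^\dagger NQ$. If $x\perp\hat V$, then $N^\dagger Yx$ is therefore nearly orthogonal to $Q$. Theorem 2 makes this vector small, and Lemma 3(c) then makes $Yx$ small.

**Theorem 4.** *W.h.p., $\|M_{[k]}(I-P)\|_F^2=O(k\lambda)=O(\varepsilon mn)$.*

### 4.3 Step 3: Projecting a fresh sample

By (3), the estimate is the projection of an independent sample on at most $k$ directions. This removes all but a vanishing part of the sampling noise.

**Theorem 5.** *W.h.p., $\|\hat U\hat V^\dagger-M\|_F^2=o(mn)$.*

Clipping to $[0,1]$ cannot increase the error. Together with Appendix A.6, this proves the accuracy claim of Theorem 1.

### 4.4 Memory

Let $\ell=\lceil k/(\delta\log m)\rceil$, so that $\ell\le\min\{m,n\}$ by (iii). As in YLP, a number takes one unit of memory and an index into the batch takes $O(\log m)$ units.

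By Chebyshev's inequality, w.h.p. the batch has $O(\delta m\ell)$ observed entries and the whole stream has $O(\delta mn)$. The batch and its copies then take $O(\delta m\ell\log m)=O(km)$ memory. We never form $\Phi$, but multiply by it using

$$\Phi Q=\sum_i(\tilde A^i)^\dagger(\tilde A^iQ)-\mathrm{diag}(\tilde A^\dagger\tilde A)\,Q,\tag{4}$$

where the sum runs over the non-zero rows. The current column takes $O(m)$ memory if we record the gaps between its row indices. The matrices $Q,W,\hat V,\hat I,\hat R,\hat U$ each have at most $k$ columns and at most $\max\{m,n\}$ rows. The total is $O(km+kn)$.

### 4.5 Number of operations

By (4), one iteration of SPCA costs $O(k\delta m\ell+k^2\ell)=O(k\delta m\ell)$, since $k\le\delta m$. All $O(\log m)$ iterations cost $O(k^2m)$. Apart from SPCA, lines 1–6 cost $O(k)$ per observed entry, plus $O(km+kn)$. Line 7 costs $O(k^2m+k^2n)$. Since $k\le\delta\min\{m,n\}$, the total is $O(\delta kmn)$. This gives the resource bounds of Theorem 1.

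## 5. Conclusion

The accuracy of SMC follows from comparing Gram matrices above a single level $\lambda=o(mn/k)$. The argument uses neither Assumption 1(i) nor the minimality of $k$. It uses the spectral gap only to obtain $s_{k+1}^2(M)=o(mn/k)$. Theorem 1 therefore holds for every $k$ that satisfies this bound, $\|M-M_{[k]}\|_F^2=o(mn)$, and (iii).

## Appendix

### A.1 Two standard tools

**Proposition 6** (Matrix Bernstein; Tropp, 2012, Theorem 6.1, applied to both signs). *Let $T_i$ be finitely many independent, centered, symmetric $d\times d$ matrices with $\|T_i\|_2\le r$ and $\|\sum_i\mathbb ET_i^2\|_2\le v$. Then for $x>0$,*

$$\mathbb P\Big\{\Big\|\sum_iT_i\Big\|_2\ge x\Big\}\le2d\exp\Big(-\frac{x^2/2}{v+rx/3}\Big).$$

**Lemma 7.** *Let $S=\sum_iZ_i$ be a sum of independent symmetric matrices of dimension $O(m)$, and let $H\succeq hI$ be deterministic. Suppose that $\|Z_i\|_2\le R$, that $\sum_i\mathbb EZ_i^2\preceq RH$, and that $h/R=\omega(\log m)$. Then w.h.p.*

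$$-H/4\preceq S-\mathbb ES\preceq H/4.$$

*Proof.* Put $T_i=H^{-1/2}(Z_i-\mathbb EZ_i)H^{-1/2}$, so that $\|T_i\|_2\le2R/h$. Since $H^{-1}\preceq I/h$ and $\mathbb E(Z_i-\mathbb EZ_i)^2\preceq\mathbb EZ_i^2$, we have $\sum_i\mathbb ET_i^2\preceq(R/h)I$. Apply Proposition 6 with $x=1/4$. ∎

In particular, let $S=\sum_jz_jz_j^\dagger$ for independent vectors $z_j\in[-1,1]^m$, and let $h=\omega(m\log m)$. Since $(z_jz_j^\dagger)^2\preceq m\,z_jz_j^\dagger$, we may take $R=m$ and $H=\mathbb ES+hI$. So w.h.p.

$$\tfrac34(\mathbb ES+hI)\preceq S+hI\preceq\tfrac54(\mathbb ES+hI).\tag{5}$$

**Lemma 8.** *Run lines 3–5 of Algorithm 1 on any symmetric $\ell\times\ell$ matrix $\Phi$, with $k<\ell$. With probability at least $1-2/\ell$, every unit vector $x\perp Q$ satisfies $\|\Phi x\|\le2s_{k+1}(\Phi)$.*

*Proof.* Generate $Q^{(0)}$ by orthonormalizing a standard Gaussian $\ell\times k$ matrix $G$. The span of $Q$ contains that of $\Phi^tG$. Work in an eigenbasis of $\Phi$, ordered by decreasing absolute eigenvalue. Let $G_1$ be the first $k$ rows of $G$, and $G_2$ the rest.

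The norm of a row of $G_1^{-1}$ is the reciprocal of the distance from one column of $G_1$ to the span of the others. This distance is the absolute value of a standard Gaussian, so it is below $\ell^{-2}$ with probability at most $\ell^{-2}$. Hence $\|G_1^{-1}\|_F\le\ell^{5/2}$ with probability at least $1-1/\ell$. By Markov's inequality, $\|G_2\|_F\le\ell^{3/2}$ with probability at least $1-1/\ell$.

Let $s=s_{k+1}(\Phi)$, and split $\Phi^tx=(v_1,v_2)$ in the same way. Then $\|v_2\|\le s^t$. Since $x\perp Q$, we have $G_1^\dagger v_1+G_2^\dagger v_2=0$, so $\|v_1\|\le\ell^4s^t$. Jensen's inequality and $t\ge10\log\ell$ give

$$\|\Phi x\|\le\|\Phi^tx\|^{1/t}\le(1+\ell^4)^{1/t}s\le2s.\qquad∎$$

### A.2 Proof of Theorem 2

Let $b\in[0,1]^\ell$ be a row of $N$, written as a column vector, and let $a$ be its sampled version. This row contributes $Z=aa^\dagger-\mathrm{diag}(aa^\dagger)$ to $\Phi$ if $a$ has at most $L$ non-zero entries, and $Z=0$ otherwise. The $m$ contributions are independent, and $\|Z\|_2\le\|Z\|_F\le L$.

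*Mean.* For $u\ne v$ with $b_ub_v\neq0$, we have $\mathbb EZ_{uv}=\theta_b\,p^2b_ub_v$. Here $\theta_b$ is the probability that at most $L-2$ of the other non-zero entries of $b$ are sampled. It does not depend on $(u,v)$, and Markov's inequality gives $\theta_b\ge1-p\ell/(L-1)\ge1/2$. If there is no such pair, put $\theta_b=1$. Thus

$$\mathbb E\Phi=p^2\sum_b\theta_b\big(bb^\dagger-\mathrm{diag}(bb^\dagger)\big).$$

The subtracted diagonal entries sum to at most $m\le\mu$ in each position, so

$$p^2\big(\tfrac12N^\dagger N-\mu I\big)\preceq\mathbb E\Phi\preceq p^2N^\dagger N.$$

*Variance.* For a unit vector $x$, erasing the row can only decrease $\|Zx\|$. By independence of the entries of $a$,

$$
\begin{aligned}
\mathbb E\|Zx\|^2&\le\sum_w\mathbb E[a_w^2]\;\mathbb E\Big(\sum_{u\ne w}a_ux_u\Big)^2\\
&\le\sum_wp\big(p+2p^2(b^\dagger x)^2+2p^2x_w^2\big)\le2p^2\ell+2p^3\ell\,(b^\dagger x)^2.
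\end{aligned}
$$

Summing over the rows gives

$$\sum\mathbb EZ^2\preceq2p^2m\ell\,I+2p^3\ell\,N^\dagger N\preceq RH,\qquad H=p^2(N^\dagger N+\mu I),\quad R=L+2k/\varepsilon.$$

*Conclusion.* We have $R=O(k/\varepsilon+p\ell)$, so $p^2\mu/R=\omega(\log m)$ by (1). Lemma 7 with $h=p^2\mu$ shows that w.h.p.

$$\tfrac14N^\dagger N-\tfrac54\mu I\ \preceq\ p^{-2}\Phi\ \preceq\ \tfrac54N^\dagger N+\tfrac14\mu I.\tag{6}$$

All eigenvalues of $p^{-2}\Phi$ are therefore at least $-\frac54\mu$. Since $s_{k+1}^2(N)\le25\mu$, at most $k$ of them exceed $32\mu$. Hence $s_{k+1}(\Phi)\le32p^2\mu$. By (6) and Lemma 8, w.h.p. every unit vector $x\perp Q$ satisfies

$$\|Nx\|^2\le4p^{-2}x^\dagger\Phi x+5\mu=O(\mu).\qquad∎$$

### A.3 Proof of Lemma 3

Apply (5) to the columns of $X$ with $h=\lambda$. Since $\mathbb E[XX^\dagger]\preceq nI\preceq\lambda I$, we get $\|X\|_2^2\le\frac32\lambda$. Together with $s_{k+1}^2(M)\le\lambda$, this proves (a).

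Now fix $Y$ satisfying (a). Generate the arrival order by giving the columns independent uniform labels in $[0,1]$ and sorting them. Let $S(q)$ be the sum of $Y_jY_j^\dagger$ over the columns with label at most $q$. Put $q_-=\ell/(2n)$ and $q_+=\min\{1,2\ell/n\}$. By Chebyshev's inequality, w.h.p. at most $\ell$ labels lie below $q_-$ and at least $\ell$ lie below $q_+$. In that case $S(q_-)\preceq NN^\dagger\preceq S(q_+)$.

Each $S(q)$ has independent summands and mean $qYY^\dagger$. Applying (5) with $h=q_\pm\lambda\ge\mu/2$ gives

$$\frac{3\ell}{8n}YY^\dagger-\frac\mu2I\ \preceq\ NN^\dagger\ \preceq\ \frac{5\ell}{2n}(YY^\dagger+\lambda I).$$

The left inequality implies (c). The right one implies (b), because $s_{k+1}^2(Y)\le9\lambda$ by (a). ∎

### A.4 Proof of Theorem 4

Fix $Y$, the arrival order and $Q$ so that the conclusions of Lemma 3 and Theorem 2 hold. The remaining randomness is in $A^{(B_2)}$ and $A^{(1)}$.

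*The noise in $\hat V$.* The rows of $W$ are independent, and $\mathbb EW=\theta pNQ$, where

$$\theta=\mathbb P\{\mathrm{Bin}(\ell-1,p)<L'\}\ge1-p\ell/L'\ge\tfrac12.$$

Erasing rows only decreases $\|W\|_F$, so

$$\mathbb E\|W\|_F^2\le pm\|Q\|_F^2+p^2\|NQ\|_F^2\le pmk+p^2m\ell.$$

Define $\Delta=\hat V/(\theta p^2)-Y^\dagger NQ$. By (3),

$$\theta p^2\Delta=(A^{(1)}-pY)^\dagger W+pY^\dagger(W-\mathbb EW).$$

Given $W$, the first term is centered and has second moment at most $pn\|W\|_F^2$. By independence of the rows of $W$, the second term has second moment

$$p^2\sum_i\|Y^i\|^2\,\mathbb E\|W^i-\mathbb EW^i\|^2\le p^2n\,\mathbb E\|W\|_F^2.$$

Hence, by (1),

$$\mathbb E\|\Delta\|_F^2\le8mn\Big(\frac k{p^2}+\frac\ell p\Big)=8k\lambda\mu\Big(\frac{k^2}{\varepsilon^2p^2m\ell}+\frac{k}{\varepsilon^2pm}\Big)=o(k\lambda\mu).$$

So $\|\Delta\|_F^2\le k\lambda\mu$ w.h.p. The rest of the proof is deterministic.

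*Vectors orthogonal to $\hat V$.* Let $x$ be a unit vector with $\hat V^\dagger x=0$, and put $y=Yx$. Then $Q^\dagger N^\dagger y=-\Delta^\dagger x$. Splitting $N^\dagger y$ along $Q$ and its complement, Theorem 2 gives

$$\|N^\dagger y\|^2\le\|\Delta^\dagger x\|^2+O(\mu)\|y\|^2.$$

Also $\|y\|^2=x^\dagger Y^\dagger y\le\|Y^\dagger y\|$. Since $\ell/n=\mu/\lambda$, Lemma 3(c) yields

$$\frac{\mu}{3\lambda}\|y\|^4\le\frac{\ell}{3n}\|Y^\dagger y\|^2\le\|N^\dagger y\|^2+\mu\|y\|^2\le\|\Delta^\dagger x\|^2+O(\mu)\|y\|^2.$$

Either $\|y\|^2\le\lambda$, or we can divide by $\|y\|^2>\lambda$. In both cases,

$$\|Yx\|^2\le\frac{3\|\Delta^\dagger x\|^2}{\mu}+O(\lambda).\tag{7}$$

*Summation.* Let $x_1,\dots,x_r$ be an orthonormal basis of the row space of $M_{[k]}(I-P)$. Then $r\le k$, and each $x_i$ is orthogonal to $\hat V$. By Lemma 3(a) and (7),

$$\|M_{[k]}(I-P)\|_F^2=\sum_{i}\|M_{[k]}x_i\|^2\le\sum_i\big(2\|Yx_i\|^2+18\lambda\big)\le\frac{6\|\Delta\|_F^2}{\mu}+O(k\lambda)=O(k\lambda).\qquad∎$$

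### A.5 Proof of Theorem 5

Put $E=p^{-1}A^{(2)}-Y$. By (3),

$$\hat U\hat V^\dagger-M=EP+(Y-M_{[k]})P-M_{[k]}(I-P)+(M_{[k]}-M).\tag{8}$$

Given $Y$, the arrival order and $P$, the entries of $E$ are independent and centered, with variance at most $1/p$. Hence

$$\mathbb E\|EP\|_F^2\le\frac mp\|P\|_F^2\le\frac{mk}{p}=o(mn),$$

because $\delta n=\omega(k)$. By Markov's inequality, $\|EP\|_F^2=o(mn)$ w.h.p. The other three terms of (8) have squared Frobenius norms at most $9k\lambda$, $O(k\lambda)$ and $o(mn)$, by Lemma 3(a), Theorem 4 and Assumption 1(ii) respectively. Finally, $k\lambda=\varepsilon mn=o(mn)$. ∎

### A.6 From the ideal run to the actual run

This subsection justifies replacing $\hat\delta$ by $\delta$, a step that YLP take implicitly.

Let $\eta=|\hat\delta/\delta-1|$. Since $\mathbb E\eta^2\le1/(\delta m\ell)$, w.h.p. $\eta^2\le1/(\delta^{3/2}m\ell)=o(1)$. We may assume that this always holds, by resetting $\hat\delta$ to $\delta$ when it fails.

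*Splitting the batch.* We have $q_d(\emptyset)=3d/8-d^2/16+d^3/256$. From this and the formula for non-empty sets, the ratio $q_{\hat\delta}/q_\delta$ is $1+O(\delta\eta)$ on singletons. It is $1+O(\eta)$ on the other sets, whose total mass is $O(\delta)$. The $\chi^2$ divergence, and hence the relative entropy, is therefore $O(\delta\eta^2)$ per observed entry. Given the observations, the relative entropy of the whole split is $O(\delta^2m\ell\eta^2)=O(\sqrt\delta)=o(1)$. By Pinsker's inequality, we may assume that line 2 uses $\delta$.

*Thresholds.* A column of $A^{(B_2)}$ has more than $10m\hat\delta\ge36pm$ non-zero entries with probability $e^{-\Omega(pm)}$. Since $pm=\omega(\log m)$, w.h.p. no column is erased. Next, $\ell=O(m)$ gives $|\hat\delta-\delta|\ell=o(1)$. So each of $\lfloor L\rfloor$ and $\lfloor L'\rfloor$ takes one of at most two deterministic values, and these satisfy (2). By a union bound over at most four pairs, we may treat both thresholds as fixed.

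*Splitting the later columns.* For an entry outside the batch, let $\xi_1,\xi_2$ indicate whether it is placed in $A^{(1)}$ and in $A^{(2)}$. Given the batch, these pairs are independent across entries, and

$$\mathbb P\{\xi_1=1\}=\mathbb P\{\xi_2=1\}=p,\qquad\mathbb P\{\xi_1=\xi_2=1\}=p\hat\delta/4.$$

So the batch and $A^{(1)}$ have the same joint law as in the ideal run. All bounds on (8) remain valid, except for the contribution to $EP$ of the columns of $E$ outside the batch.

For those columns, $\mathbb P\{\xi_2=1\mid\xi_1\}=p(1+O(\eta))$. Given $Y$, the order, the batch and $P$, together with $A^{(1)}$, their entries are therefore independent, with mean $O(\eta)$ and variance $O(1/p)$. Their contribution has expected squared norm $O(\eta^2mn+mk/p)=o(mn)$.

Finally, using $\hat\delta$ in line 7 multiplies $\hat U\hat V^\dagger$, whose Frobenius norm is $O(\sqrt{mn})$, by $1+o(1)$. Theorem 5 thus holds for the actual run, which completes the proof of Theorem 1. ∎
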